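\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\begin{document}

\title{Almost global synchronization of pacemakers with a biphasic phase
response: Application to the sinusoidal model of the heart beat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the typical long-time behavior of an arbitrary number $N$ of
pacemakers that have equal cycle lengths and are coupled globally through a
biphasic phase response curve.

First, a general criterion is derived. It is a single inequality for the
response curve and does not involve $N$. When it holds, almost every initial
state synchronizes, and $O(\log N)$ beats of each pacemaker suffice except with
probability $e^{-N}$. Second, the criterion is verified for the sinusoidal curve
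$\varepsilon\sin 2\pi\varphi$ in the whole range $0<2\pi\varepsilon<1$, beyond
which a pulse can move a firing into the past. An example with three pacemakers
shows that the constant in the criterion is the best possible. Finally,
pacemakers with slightly different cycle lengths are shown to reach $1:1$
entrainment with probability close to one.
\end{abstract}

\vspace{0.5cm}\noindent{\bf Short title:} Synchronization of pacemakers with a
biphasic response

\section{Introduction}

Many active media can be regarded as ensembles of oscillators that exchange short
pulses [Winfree, 2000]. The sino--atrial node of the heart is a classical example.
It consists of a large number of cells, each able to beat on its own, and yet it
acts as one pacemaker. Peskin [1975] asked whether the exchange of pulses is
enough to produce this common rhythm from an arbitrary initial state.

The effect of a pulse is described by the phase response curve (PRC). In cardiac
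pacemaker cells this curve is biphasic: the next beat is postponed by a pulse
arriving early in the cycle and brought forward by one arriving late [Jalife \&
Moe, 1976; Jalife {\it et al.}, 1980]. Rybalko and Zhuchkova [2009] built on such
curves an iterative model of $N$ globally coupled pacemakers. They simulated two
and three pacemakers with a sinusoidal PRC, and noted that larger ensembles are
very hard to investigate, both analytically and numerically.

For responses of one sign there is a global theory. Mirollo and Strogatz [1990]
proved that identical globally coupled oscillators synchronize from almost all
initial states if the phase advance grows with the phase, up to the point at which
the receiver is made to fire at once. Aeyels and Wylleman [2014] relaxed this
assumption for weak pulses to $Z'(\varphi)+Z'(1-\varphi)>0$, where $Z$ is the
infinitesimal advance. Monotone responses are also treated in [Mauroy \&
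Sepulchre, 2013; Canavier \& Tikidji-Hamburyan, 2017]. None of these conditions
can hold for a PRC that vanishes at both ends of the cycle. For instance,
integration of the last inequality gives $Z(1)>Z(0)$.

For biphasic curves the known results are of another kind. Goel and Ermentrout
[2002] found when synchrony is locally stable. Convergence has been proved for
phases that start in one half of the cycle [Proskurnikov \& Cao, 2017], for
sufficiently strong coupling [N\'u\~nez {\it et al.}, 2015], for randomly emitted
pulses [Klinglmayr {\it et al.}, 2012], and for chains and directed trees with a
PRC that jumps in the middle of the cycle [Gao \& Wang, 2019]. For oscillators
coupled continuously in time, Polyanskiy {\it et al.} [2025] obtained a
synchronization criterion independent of $N$. Their argument uses a gradient
structure, which is not available for finite pulses. We know of no global result
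for the sinusoidal PRC with finite pulses and an arbitrary number of pacemakers.

In the present paper we prove such a result, as a case of a general criterion. At
first we explain the approach for two pacemakers. Then we show that, for every
$N$, each firing expands a suitably weighted phase volume by a factor bounded
below independently of $N$ (Lemma~\ref{lem}). This gives almost global
synchronization together with a bound on its time (Theorem~\ref{th1}). As
applications we treat the sinusoidal PRC (Theorem~\ref{th2}) and weak pulses of
other shapes, and we show that the criterion is sharp. The case of different cycle
lengths (Theorem~\ref{th3}) concludes the study.

Several ingredients of the method are borrowed. The argument by volume expansion
is due to Mirollo and Strogatz. The use of a weight follows Rantzer [2001], whose
densities have been applied to continuously coupled oscillators [Kudeyt {\it et
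al.}, 2023; Tripathi \& Karabacak, 2026]. Our weight is the reciprocal of a
product of sines that appears in [Watanabe \& Strogatz, 1993], and is known
elsewhere as the Parke--Taylor factor [Parke \& Taylor, 1986]. For the role of
M\"obius maps in oscillator ensembles see [Marvel {\it et al.}, 2009]. The control
of distortion by the variation of a logarithmic derivative goes back to Denjoy
(see [de Melo \& van Strien, 1993]).

\section{Development of the General Criterion}

In this part we reduce the model to a map of a simplex, consider two pacemakers,
and then pass to an arbitrary number of them.

\subsection{The model and its firing map}

Let $T_i$ be the cycle length of the $i$-th pacemaker and $\hat a^i_n$ its
expected firing time after $n$ firings of the ensemble. In the model of Rybalko
and Zhuchkova [2009] the pacemaker $j$ with the smallest expected time fires, and
\begin{equation}\label{model}
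\hat a^j_{n+1}=\hat a^j_n+T_j,\qquad
\hat a^i_{n+1}=\hat a^i_n+T_i\,
f_{ij}\!\left(\frac{\hat a^j_n-\hat a^i_n}{T_i}\ (\mathrm{mod}\ 1)\right),
\quad i\ne j .
\end{equation}
Simultaneous firings are processed one after another. We accept two restrictions.

1. The PRC may depend on the sender but not on the receiver: $f_{ij}=f_j$. In terms
of the angular phase $x=2\pi\varphi$, a pulse of the $j$-th pacemaker acts by the
phase transition curve
\[
x\mapsto g_j(x)=x-2\pi f_j(x/2\pi).
\]

2. Each $g=g_j$ is \textit{admissible}, that is, $g\in C^2[0,2\pi]$, $g(0)=0$,
$g(2\pi)=2\pi$ and $g'>0$ on $[0,2\pi]$. The slopes at the two ends may differ.

Until Section 4 the cycle lengths are equal, $T_i=2\pi$. The firing pacemaker is
at the phase $0\equiv2\pi$, which $g$ does not move. Hence a pulse applies one
and the same circle homeomorphism to all $N$ phases. If the phases are distinct,
their cyclic order never changes, and each pacemaker fires exactly once in any $N$
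successive firings.

Put $m=N-1$. Just before a pulse, the phases of the receivers form a point of the
simplex
\[
S=\{x:\ 0<x_1<\dots<x_m<2\pi\}.
\]
Let $x_0=0$, $x_N=2\pi$, and let $u_r=x_r-x_{r-1}$, $r=1,\dots,N$, be the gaps.
With $y_i=g(x_i)$, the state just before the next pulse is
\begin{equation}\label{F}
F_g(x)=(2\pi-y_m,\ 2\pi-y_m+y_1,\ \dots,\ 2\pi-y_m+y_{m-1}).
\end{equation}
The gaps of $F_g(x)$ are those of $y$, shifted cyclically. Thus $F_g$ is a
diffeomorphism of $S$, and the modulus of its Jacobian is
$J_g(x)=\prod_{i=1}^m g'(x_i)$.

We measure the distance from synchrony by the \textit{spread}
$D(x)=2\pi-\max_r u_r$, the length of the shortest arc containing all phases. Let
$D_n$ be the spread after $n$ firings. The ensemble \textit{synchronizes} if
$D_n\to0$. By a \textit{random start} we mean that one pacemaker fires at time
zero, while the other phases are independent and uniformly distributed.

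\subsection{Two pacemakers: outline of the approach}

For $N=2$ we have $F_g(x)=2\pi-g(x)$. The mean slope of $g$ equals one, so this
map cannot expand length everywhere. Let us send the firing phase to infinity by
the substitution $X=-\cot(x/2)$. Then $g$ becomes an increasing map $G$ of the
real line, with slope
\begin{equation}\label{H}
G'(X)=e^{h(x)},\qquad
h(x)=\ln\frac{g'(x)\sin^2(x/2)}{\sin^2(g(x)/2)} .
\end{equation}
The function $h$ is continuously differentiable on $[0,2\pi]$, and
\[
h(0)=-\ln g'(0),\qquad h(2\pi)=-\ln g'(2\pi).
\]
The firing map becomes $X\mapsto-G(X)$. If $\min h>0$, it expands all distances on
the line. Then every orbit except one fixed point goes to infinity, which means
synchronization.

Thus the quantity that grows is the weighted length $dx/\sin^2(x/2)$. Here
$\sin^2(x/2)$ is the product of the sines of the two half-gaps, and it is in this
form that the weight extends to all $N$.

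\subsection{Derivation of the basic inequality}

Let $\Var h=\int_0^{2\pi}|h'|\,dx$, and define
\begin{equation}\label{ell}
P(x)=\prod_{r=1}^N\sin\frac{u_r}{2},\qquad
\ell(g)=\frac{h(0)+h(2\pi)-\Var h}{2}.
\end{equation}
Since $\Var h\ge(h(0)-h(x))+(h(2\pi)-h(x))$ for each $x$, we have
\begin{equation}\label{lmin}
\ell(g)\le\min h .
\end{equation}

\begin{lemma}\label{lem}
For every admissible $g$, every $N\ge2$ and every $x\in S$,
\[
J_g(x)\,\frac{P(x)}{P(F_g(x))}\ \ge\ e^{\ell(g)} .
\]
\end{lemma}

\begin{proof}
Put $X_i=-\cot(x_i/2)$. For $1\le i<m$,
\[
\sin\frac{x_{i+1}-x_i}{2}=(X_{i+1}-X_i)\sin\frac{x_i}{2}\sin\frac{x_{i+1}}{2}.
\]
The first and the last gaps contribute the factors $\sin(x_1/2)$ and
$\sin(x_m/2)$ to $P$. Therefore
\[
P(x)=\prod_{i=1}^m\sin^2\frac{x_i}{2}\ \prod_{i=1}^{m-1}(X_{i+1}-X_i).
\]
The same formula holds for $y$, and $P(F_g(x))=P(y)$. By (\ref{H}),
\begin{equation}\label{id}
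J_g(x)\,\frac{P(x)}{P(F_g(x))}=\prod_{i=1}^mG'(X_i)\
\prod_{i=1}^{m-1}\frac{X_{i+1}-X_i}{G(X_{i+1})-G(X_i)} .
\end{equation}
By the mean value theorem, the $i$-th quotient equals $e^{-h(\xi_{2i})}$ for some
$\xi_{2i}\in(x_i,x_{i+1})$. Put also $\xi_{2i-1}=x_i$, $\xi_0=0$ and
$\xi_{2m}=2\pi$. The points $\xi_r$ increase with $r$, and the logarithm of
(\ref{id}) is
\[
\sum_{r=1}^{2m-1}(-1)^{r+1}h(\xi_r)=\frac{h(0)+h(2\pi)}{2}
+\frac12\sum_{r=1}^{2m}(-1)^{r+1}\bigl(h(\xi_r)-h(\xi_{r-1})\bigr).
\]
The last sum is at least $-\Var h$.
\end{proof}

The terms of the alternating sum cancel in pairs up to the variation of $h$. This
is why the estimate does not deteriorate as $N$ grows.

\subsection{An arbitrary number of pacemakers}

The weighted volume $dx/P(x)$ is infinite near every face of $S$, and not only
near synchrony. Its expansion alone would therefore not exclude a splitting of
the ensemble into several clusters. To exclude it, we use a power of the weight
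slightly less than one. Such a power is integrable everywhere except near the
synchronous states.

\begin{theorem}\label{th1}
Let $N\ge2$ pacemakers have equal cycle lengths and admissible curves
$g_1,\dots,g_N$. Suppose that
\[
0<\ell\le\frac1N\sum_{j=1}^N\ell(g_j),\qquad\text{and put}\qquad
A=\frac1N\sum_{j=1}^N\ln\frac1{\min g_j'} .
\]
Then for almost all initial phases the spread tends to zero exponentially. For a
random start and every integer $k\ge0$, its expectation satisfies
\begin{equation}\label{main}
\mathbb E\,D_{kN}\le\left(\frac{4NA}{\ell}\,e^{-k\ell/2}\right)^{N}.
\end{equation}
In particular, after any number $k\ge(2/\ell)\ln(30NA/\ell)$ of beats of each
pacemaker, the spread is at most $e^{-N}$ with probability at least $1-e^{-N}$.
\end{theorem}

\begin{proof}
Let us fix the cyclic order of the pacemakers, and with it the sequence of
senders. The initial point $x$ is then uniform in $S$, with density
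$(N-1)!/(2\pi)^{N-1}$. Put $n=kN$. Let $v$ be the image of $x$ after $n$ firings,
and let $J$ be the modulus of the Jacobian of the diffeomorphism $x\mapsto v$.
Each pacemaker has fired $k$ times. Lemma~\ref{lem} and the formula for $J_g$ give,
respectively,
\[
J\ge e^{n\ell}\,P(v)/P(x),\qquad J\ge e^{-n(N-1)A}.
\]
By (\ref{lmin}), $\ell(g_j)\le-\ln g_j'(0)$, so $\ell\le A$. Put
$\sigma=\ell/(2NA)$. Then $\sigma\le1/(2N)$ and
\[
(1-\sigma)\ell-\sigma(N-1)A\ge\ell-\sigma NA=\ell/2 .
\]
Also $P(x)\le\prod_r(u_r/2)\le(\pi/N)^N$ by the inequality between the arithmetic
and geometric means. We raise the two bounds for $J$ to the powers $1-\sigma$ and
$\sigma$ and multiply them. Since $(N/\pi)^{N\sigma}\le\sqrt N$, we get
\[
\frac1J\le e^{-n\ell/2}\,\sqrt N\,\Bigl(\frac\pi N\Bigr)^{N}P(v)^{\sigma-1}.
\]
The change of variables $x\mapsto v$ now yields
\begin{equation}\label{ED}
\mathbb E\,D_n\le e^{-n\ell/2}\,\frac{(N-1)!}{(2\pi)^{N-1}}\,\sqrt N\,
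\Bigl(\frac\pi N\Bigr)^{N}\int_S D(v)\,P(v)^{\sigma-1}\,dv .
\end{equation}

To estimate the integral, we divide $S$ into $N$ parts according to which gap is
the largest. In each part the other $N-1$ gaps serve as coordinates, with unit
Jacobian. The largest gap is $2\pi-D$, and its factor in $P$ is $\sin(D/2)$. The
function $D/\sin(D/2)$ increases on $(0,2\pi)$, and $D\le2\pi(N-1)/N$. Hence
\[
D\,\Bigl(\sin\frac D2\Bigr)^{\sigma-1}\le\frac{D}{\sin(D/2)}
\le\frac{2\pi(N-1)}{N\sin(\pi/N)}\le\pi(N-1).
\]
Every other gap $u$ is at most $\pi$, so $\sin(u/2)\ge u/\pi$. Since
$\int_0^\pi(u/\pi)^{\sigma-1}du=\pi/\sigma$, the integral in (\ref{ED}) is at most
$\pi N(N-1)(\pi/\sigma)^{N-1}$. Using $1/(2\sigma)=NA/\ell$ and
$N!\le e\sqrt N(N/e)^N$, we obtain
\[
\mathbb E\,D_n\le e^{-n\ell/2}\,\pi e\,(N-1)\,N\Bigl(\frac\pi e\Bigr)^N
\Bigl(\frac{NA}{\ell}\Bigr)^{N-1}.
\]
Here $N\le NA/\ell$, $\pi e(N-1)\le3^N$ and $3\pi/e<4$. This proves (\ref{main}).
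The last assertion of the theorem follows from Markov's inequality, because
$4e^2<30$.

By (\ref{main}), the series $\sum_k e^{kN\ell/4}D_{kN}$ has a finite expectation,
so it converges almost surely. One pulse multiplies the spread by at most
$\max_j\max g_j'$. Thus $D_n=O(e^{-n\ell/4})$ almost surely along all $n$. Finally,
a start between two firings changes nothing: the state at the first firing is
obtained from the initial phases by one of finitely many affine surjections, under
which the preimage of a null set is null.
\end{proof}

Only the mean of the numbers $\ell(g_j)$ has to be positive, so some pacemakers may
be silent or even repel the others. For a common curve $g$ the criterion reads
\begin{equation}\label{crit}
\Var h<\ln\frac1{g'(0)\,g'(2\pi)} .
\end{equation}
The right-hand side measures the local stability of synchrony for a pair. The
left-hand side measures how far $G$ is from an affine map, that is, how far $g$ is
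from a M\"obius map of the circle.

\section{Applications}

\subsection{The sinusoidal response}

Let us take the PRC $f(\varphi)=\varepsilon\sin2\pi\varphi$ used in [Rybalko \&
Zhuchkova, 2009]. Then
\begin{equation}\label{sine}
g(x)=x-\kappa\sin x,\qquad\kappa=2\pi\varepsilon .
\end{equation}
This curve is admissible for $|\kappa|<1$ and has the cardiac sign for $\kappa>0$.
For $\kappa>1$ it exceeds $2\pi$ just below $x=2\pi$, so a pulse can place an
expected firing in the past. For $-1<\kappa<0$ every pulse enlarges a small spread,
and distinct phases never synchronize. The range of interest is therefore
$0<\kappa<1$, and the criterion covers all of it.

\begin{theorem}\label{th2}
For the curve {\rm(\ref{sine})} with $0\le\kappa<1$ one has
$\ell(g)\ge\ln(1+2\kappa/9)\ge\kappa/5$. Consequently, any number of pacemakers
with equal cycle lengths and with PRCs $f_j=\varepsilon_j\sin2\pi\varphi$, where
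$0\le2\pi\varepsilon_j<1$ and not all $\varepsilon_j$ vanish, synchronize from
almost all initial phases. The estimate {\rm(\ref{main})} holds with
\[
\ell=\frac{2\pi}{5N}\sum_j\varepsilon_j,\qquad
A=-\frac1N\sum_j\ln(1-2\pi\varepsilon_j).
\]
\end{theorem}

\begin{proof}
For $\kappa=0$ we have $h\equiv0$, so let $\kappa>0$. The function $h$ is symmetric
about $\pi$, and $h(\pi)=\ln(1+\kappa)$. Let $V=\int_0^\pi\max(h',0)\,dx$ be its
total increase on $[0,\pi]$. Its variation on that segment is $2V+h(0)-h(\pi)$.
Hence
\begin{equation}\label{lV}
\ell(g)=h(\pi)-2V .
\end{equation}

To bound $V$, we use the variable $s=\sin^2(x/2)$, which increases from $0$ to $1$
on $[0,\pi]$. Put $a=(\kappa/2)\sin x$. Then $a^2=\kappa^2s(1-s)\le1/4$,
$g'=1-\kappa+2\kappa s$, and
\[
\frac{\sin(g/2)}{\sin(x/2)}=\cos a-\cot\frac x2\,\sin a
=\frac{\sin a}{a}\,\bigl(a\cot a-\kappa(1-s)\bigr).
\]
The partial fraction expansion of the cotangent gives
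\[
a\cot a=1-a^2w(a^2),\qquad w(t)=\sum_{k\ge1}\frac{2}{k^2\pi^2-t}.
\]
Here $w(0)=1/3$, and $0<w'\le w$ on $[0,1/4]$ by termwise comparison. Thus
\[
a\cot a-\kappa(1-s)=1-\kappa+\kappa s\,\beta(s),\qquad
\beta(s)=1-\kappa(1-s)\,w\bigl(\kappa^2s(1-s)\bigr).
\]
Since $\beta'=\kappa w-\kappa^3(1-s)(1-2s)w'\ge\kappa(w-w')\ge0$, the function
$\beta$ is nondecreasing. It starts at $\beta_0=1-\kappa/3$. We now split $h$ into
three terms:
\[
h=\ln\frac{1-\kappa+2\kappa s}{(1-\kappa+\kappa\beta_0s)^2}
-2\ln\frac{\sin a}{a}
-2\ln\left(1+(\beta-\beta_0)\frac{\kappa s}{1-\kappa+\kappa\beta_0s}\right).
\]

Up to a constant, the first term is $\ln[(1+2t)/(1+\beta_0t)^2]$, where
$t=\kappa s/(1-\kappa)$. This function of $t$ increases up to
$t=(1-\beta_0)/\beta_0$ and then decreases. Its total increase is at most
$-\ln[\beta_0(2-\beta_0)]=-\ln(1-\kappa^2/9)$.

In the second term, $a$ rises from $0$ to $\kappa/2$ and returns to $0$. The total
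increase of this term is
$-2\ln[\sin(\kappa/2)/(\kappa/2)]\le-2\ln(1-\kappa^2/24)$.

The third term does not increase, because $\beta-\beta_0$ and the fraction next to
it are nonnegative and nondecreasing.

Substituting these bounds into (\ref{lV}), we find
\[
e^{\ell(g)}\ge(1+\kappa)\Bigl(1-\frac{\kappa^2}9\Bigr)^2
\Bigl(1-\frac{\kappa^2}{24}\Bigr)^4
\ge(1+\kappa)\Bigl(1-\frac{7\kappa^2}{18}\Bigr)\ge1+\frac{2\kappa}9 .
\]
By concavity, $\ln(1+2\kappa/9)\ge\kappa\ln(11/9)\ge\kappa/5$. It remains to apply
Theorem~\ref{th1}.
\end{proof}

Thus, with equal cycle lengths, clusters, rotating waves and chaotic motion can
attract only a null set of initial states, however large the ensemble is. No
smallness of the total coupling $N\varepsilon$ is required.

\subsection{Weak pulses of other shapes}

For weak pulses the criterion can be read from the infinitesimal PRC.

\begin{proposition}\label{weak}
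Let $g=x-\kappa z(x)+O(\kappa^2)$ in $C^2[0,2\pi]$ be a family of admissible
curves, and put $p=z\cot(x/2)-z'$. If
\[
\Var p<z'(0)+z'(2\pi),
\]
then there is $\kappa_0>0$, independent of $N$, such that for $0<\kappa<\kappa_0$
the pacemakers synchronize from almost all initial phases.
\end{proposition}

\begin{proof}
The function $a=(x-g)/2$ vanishes at both ends, so
$\|a\cot(x/2)\|_{C^1}\le\mathrm{const}\,\|a\|_{C^2}$. Hence, in the $C^1$ norm,
\[
\frac{\sin(g/2)}{\sin(x/2)}=\cos a-\frac{\sin a}{a}\,a\cot\frac x2
=1-\frac\kappa2\,z\cot\frac x2+O(\kappa^2),
\]
and $h=\kappa p+O(\kappa^2)$. Since $p=z'$ at both ends, we get
$2\ell(g)=\kappa\,(z'(0)+z'(2\pi)-\Var p)+O(\kappa^2)$. This is positive for small
$\kappa>0$.
\end{proof}

For $z=\sin x+\mu(1-\cos x)$ one finds $p\equiv1$. The proposition therefore covers
shifted sinusoids with any ratio of delay to advance. It also covers the radial
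isochron clock $g=\arg(e^{ix}+\kappa)$, a standard model of a cardiac oscillator
[Guevara \& Glass, 1982]. For $z=\sin x+\nu\sin2x$ one finds
$p=1+2\nu(1+\cos x-\cos^2x)$ and $\Var p=10|\nu|$. The condition then holds for
$-1/7<\nu<1/3$.

\subsection{Three pacemakers: sharpness of the criterion}

In one natural class the criterion is exact. Suppose that
$g(2\pi-x)=2\pi-g(x)$ and that $h$ does not increase on $[0,\pi]$. Then
$\ell(g)=\ln g'(\pi)$ by (\ref{lV}). If $g'(\pi)>1$, any number of pacemakers
synchronize almost surely. If $g'(\pi)<1$, already two of them have an attracting
antiphase rhythm.

Three pacemakers show that the biphasic shape alone is not sufficient, and that
the right-hand side of (\ref{crit}) cannot be enlarged by any constant factor.

\begin{proposition}\label{sharp}
For every $\eta>0$ there is a smooth admissible curve $g$, with $g(x)<x$ on
$(0,\pi)$ and $g(x)>x$ on $(\pi,2\pi)$, such that
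\[
\Var h<(1+\eta)\ln\frac1{g'(0)\,g'(2\pi)},
\]
while three pacemakers have an attracting periodic rhythm that is not synchronous.
\end{proposition}

\begin{proof}
For $N=3$ the derivative of the map (\ref{F}) is
\[
\begin{pmatrix}0&-s_2\\ s_1&-s_2\end{pmatrix},\qquad s_i=g'(x_i).
\]
A fixed point is attracting if $s_1s_2<1$ and $s_2<1+s_1s_2$.

We begin with $G(X)=LX$. For $L=1$ the point $(2\pi/3,4\pi/3)$ is fixed, with
multipliers $e^{\pm2\pi i/3}$. By the implicit function theorem, for $L>1$ close to
one there is a fixed point $(x_1,x_2)$ nearby, and $s_1,s_2$ are close to one. At
this point (\ref{id}) gives $s_1s_2=L$.

Choose a smooth function $\psi$ with compact support such that
\[
\psi(0)=0,\qquad 1+\psi'(0)=L^{-1-\eta/2},\qquad
\Var\ln(1+\psi')<2(1+\eta)\ln L .
\]
For this it is enough to let $\psi'$ be even, with one negative well at the origin
and two sufficiently low and wide positive humps that make its integral zero. With
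$X_1=-\cot(x_1/2)\ne0$, replace $G$ by
\[
G(X)=LX+Lr\,\psi\bigl((X-X_1)/r\bigr).
\]
For small $r>0$ we still have $G(X)/X>1$ for $X\ne0$, which is the required
biphasic shape. Also $h(0)=h(2\pi)=\ln L$ and $\Var h=\Var\ln(1+\psi')$, which gives
the required inequality. The values $g(x_1)$, $g(x_2)$ and the slope $s_2$ are
unchanged, so the fixed point persists. Now, however, $s_1s_2=L^{-\eta/2}<1$. If
$L$ was taken close enough to one, then also $s_2<1+s_1s_2$.
\end{proof}

\section{Pacemakers with Different Cycle Lengths}

Real pacemakers are never identical. Let us return to the model (\ref{model}) with
$T_i=2\pi c_i$, where $|c_i-1|\le\delta\le1/2$, and with a common curve $g$. The
order of the phases can now change, and exact synchrony is replaced by entrainment.
We say that the ensemble is \textit{entrained} $1:1$ if, from some time on, its
firings form successive bursts in which every pacemaker fires exactly once.

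\begin{theorem}\label{th3}
Let $\ell=\ell(g)>0$. There is $\gamma>0$, depending only on $g$, with the following
property. For every $N$ there is a constant $C$ such that, for all sufficiently
small $\delta>0$, a random start leads to $1:1$ entrainment with probability at
least $1-C\delta^\gamma$. On this event the bursts eventually last at most
$C\delta$.
\end{theorem}

\begin{proof}
Extend $\zeta(x)=x-g(x)$ periodically to the line. A pulse at time $t$ adds
$c_i\zeta((t-\hat a^i)/c_i)$ to the expected time $\hat a^i$ of a receiver. We
first find a trapping region and then estimate the probability of reaching it.

1. By (\ref{lmin}), $g'(0)$ and $g'(2\pi)$ are less than one. Hence there are
$q,d\in(0,1)$ such that $q\le\zeta(x)/x<1$ for $0<|x|\le2d$.

Consider the state just before a pulse. Label each pacemaker either as
\textit{waiting}, with $b^i=\hat a^i$, or as \textit{done}, with
$b^i=\hat a^i-T_i$. The one about to fire must be waiting. We call the state
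\textit{narrow} if the labels can be chosen so that
$\osc b=\max b^i-\min b^i\le d$.

Suppose that this is so and that the $j$-th pacemaker fires, at the time $t=b^j$.
It becomes done and keeps its value $b^j$. By the periodicity of $\zeta$, every
other $b^i$ moves toward $t$ by a fraction of the distance that lies in $[q,1)$.
Thus the pulse maps the segment $[\min b,\max b]$ into itself and multiplies
$\osc b$ by at most $1-q$. Since $T_i\ge\pi>d$, a done pacemaker cannot fire while
another is waiting. Consequently each waiting pacemaker fires once, within the
initial segment, after which
\[
\osc\hat a\le(1-q)\osc b+4\pi\delta .
\]
If $4\pi\delta\le qd$, the new state is narrow with all pacemakers waiting. By
induction the ensemble is entrained, and the upper limit of the burst durations is
at most $4\pi\delta/q$.

2. We compare the ensemble with a reference one that has the same initial phases
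and all $c_i=1$. Let $e_n$ be the largest difference between their expected times
after $n$ firings. Then $e_0\le2\pi\delta$. Put $B=\max|\zeta'|$ and
$\alpha=\min g'$. For $|c-1|\le\delta$ and $|s|\le2\pi c$,
\[
|c\,\zeta(s/c)-\zeta(\bar s)|\le2\pi(1+B)\delta+B|s-\bar s| .
\]
As long as the same pacemakers fire in both ensembles, this gives
$e_{n+1}\le(1+2B)e_n+2\pi(1+B)\delta$, and hence
$e_n\le2\pi\delta(2+3B)^n$.

If all initial gaps exceed $\rho$, the gaps of the reference ensemble exceed
$\alpha^n\rho$ after $n$ firings. The two firing sequences therefore agree up to
and including the firing that follows the $n$-th one, provided that
\begin{equation}\label{shadow}
4\pi\delta\,(2+3B)^n\le\alpha^n\rho .
\end{equation}
Put $M=(2+3B)e^{\ell/2}/\alpha$ and $\gamma=\ell/(2\ln M)$. Let $n$ be the largest
multiple of $N$ with $4\pi\delta M^n\le1$, and take $\rho=e^{-n\ell/2}$. Then
(\ref{shadow}) holds, and $\rho\le(4\pi M^N\delta)^\gamma$.

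The probability that some initial gap is at most $\rho$ does not exceed $N^2\rho$.
By (\ref{main}), the probability that the reference ensemble has $D_n>d/2$ does not
exceed $(2/d)(4NA/\ell)^N\rho$. Outside these two events, the reference state after
$n$ firings has labels with $\osc b=D_n\le d/2$. With the same labels, the true
state has
\[
\osc b\le d/2+2e_n+4\pi\delta\le d/2+2\rho .
\]
For small $\delta$ this state is narrow, and the first part of the proof applies.
\end{proof}

By Theorem~\ref{th2}, this result holds for the sinusoidal PRC with any
$0<2\pi\varepsilon<1$.

\section{Summary and Limitations}

We have extended the synchronization theorem of Mirollo and Strogatz to a class of
biphasic responses, in which no pulse ever makes a receiver fire at once. The class
is described by one inequality, (\ref{crit}), which does not involve the number of
pacemakers and whose constant is sharp. It contains the sinusoidal PRC at every
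strength $0<2\pi\varepsilon<1$. For that curve and equal cycle lengths, the typical
fate of the globally coupled model of Rybalko and Zhuchkova is thus determined for
all $N$, with an explicit bound on the number of beats needed. This supports
representing a node of similar, globally coupled cells by a single pacemaker.

Some limitations should be stated. First, the proof needs all receivers to respond
in the same way. It does not apply to lattices or to delayed pulses, and we have
not treated an external stimulator.

Second, the criterion is sufficient but is not claimed to be necessary for a
general curve. By (\ref{lmin}) it excludes a refractory interval, on which
$g(x)=x$. The borderline sinusoid $2\pi\varepsilon=1$ is not admissible and is not
covered.

Third, for different cycle lengths we have proved entrainment with probability
close to one, not equal to one, and the permitted mismatch depends on $N$. Whether
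the exceptional set has measure zero for a small fixed mismatch remains open.

\section*{References}

\begingroup
\parindent=-15pt \leftskip=15pt \parskip=4pt

\indent Aeyels, D. \& Wylleman, L. [2014] ``Synchronizing pulse-coupled oscillators
by constraining the phase response curve,'' arXiv:1409.3515.

Canavier, C. C. \& Tikidji-Hamburyan, R. A. [2017] ``Globally attracting synchrony
in a network of oscillators with all-to-all inhibitory pulse coupling,'' {\em Phys.
Rev. E} {\bf 95}, 032215.

de Melo, W. \& van Strien, S. [1993] {\em One-Dimensional Dynamics}
(Springer-Verlag, Berlin).

Gao, H. \& Wang, Y. [2019] ``On the global synchronization of pulse-coupled
oscillators interacting on chain and directed tree graphs,'' {\em Automatica} {\bf
104}, 196--206.

Goel, P. \& Ermentrout, B. [2002] ``Synchrony, stability, and firing patterns in
pulse-coupled oscillators,'' {\em Physica D} {\bf 163}, 191--216.

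Guevara, M. R. \& Glass, L. [1982] ``Phase locking, period doubling bifurcations
and chaos in a mathematical model of a periodically driven oscillator,'' {\em J.
Math. Biol.} {\bf 14}, 1--23.

Jalife, J. \& Moe, G. K. [1976] ``Effect of electrotonic potentials on pacemaker
activity of canine Purkinje fibers in relation to parasystole,'' {\em Circ. Res.}
{\bf 39}, 801--808.

Jalife, J., Hamilton, A. J., Lamanna, V. R. \& Moe, G. K. [1980] ``Effects of
current flow on pacemaker activity of the isolated kitten sinoatrial node,'' {\em
Am. J. Physiol.} {\bf 238}, H307--H316.

Klinglmayr, J., Kirst, C., Bettstetter, C. \& Timme, M. [2012] ``Guaranteeing
global synchronization in networks with stochastic interactions,'' {\em New J.
Phys.} {\bf 14}, 073031.

Kudeyt, M., K{\i}v{\i}lc{\i}m, A., K\"oksal-Ers\"oz, E., \.Ilhan, F. \& Karabacak,
\"O. [2023] ``Certification of almost global phase synchronization of all-to-all
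coupled phase oscillators,'' {\em Chaos Solitons Fractals} {\bf 174}, 113838.

Marvel, S. A., Mirollo, R. E. \& Strogatz, S. H. [2009] ``Identical phase
oscillators with global sinusoidal coupling evolve by M\"obius group action,''
{\em Chaos} {\bf 19}, 043104.

Mauroy, A. \& Sepulchre, R. [2013] ``Global analysis of a continuum model for
monotone pulse-coupled oscillators,'' {\em IEEE Trans. Autom. Control} {\bf 58},
1154--1166.

Mirollo, R. E. \& Strogatz, S. H. [1990] ``Synchronization of pulse-coupled
biological oscillators,'' {\em SIAM J. Appl. Math.} {\bf 50}, 1645--1662.

N\'u\~nez, F., Wang, Y. \& Doyle, F. J. [2015] ``Synchronization of pulse-coupled
oscillators on (strongly) connected graphs,'' {\em IEEE Trans. Autom. Control}
{\bf 60}, 1710--1715.

Parke, S. J. \& Taylor, T. R. [1986] ``Amplitude for $n$-gluon scattering,'' {\em
Phys. Rev. Lett.} {\bf 56}, 2459--2460.

Peskin, C. S. [1975] {\em Mathematical Aspects of Heart Physiology} (Courant
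Institute, New York).

Polyanskiy, Y., Rigollet, P. \& Yao, A. [2025] ``Synchronization of mean-field
models on the circle,'' arXiv:2507.22857.

Proskurnikov, A. V. \& Cao, M. [2017] ``Synchronization of pulse-coupled
oscillators and clocks under minimal connectivity assumptions,'' {\em IEEE Trans.
Autom. Control} {\bf 62}, 5873--5879.

Rantzer, A. [2001] ``A dual to Lyapunov's stability theorem,'' {\em Syst. Control
Lett.} {\bf 42}, 161--168.

Rybalko, S. \& Zhuchkova, E. [2009] ``A generalized model of active media with a
set of interacting pacemakers: Application to the heart beat analysis,'' {\em Int.
J. Bifurcation and Chaos} {\bf 19}, 263--279.

Tripathi, S. \& Karabacak, \"O. [2026] ``Construction of Lyapunov density for
nonautonomous dynamical systems on hypertorus,'' arXiv:2606.26846.

Watanabe, S. \& Strogatz, S. H. [1993] ``Integrability of a globally coupled
oscillator array,'' {\em Phys. Rev. Lett.} {\bf 70}, 2391--2394.

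Winfree, A. T. [2000] {\em The Geometry of Biological Time}, 2nd ed.
(Springer-Verlag, New York).

\endgroup
\end{document}
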